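\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs}
\usepackage[noend,noline,ruled,linesnumbered]{algorithm2e}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\DontPrintSemicolon

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\bigo}{\mathcal{O}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Bin}{\mathrm{Bin}}

\title{\bf Searching in Graphs with Errors\\ at the Volume Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A target is hidden in a graph on $n$ vertices. A query to a vertex either confirms that it is the target or returns a neighbor on a shortest path to the target, and some replies are erroneous. The known strategies, due to Emamjomeh-Zadeh et al.\ [STOC 2016] and Dereniowski et al.\ [SOSA 2019, STACS 2025], are based on multiplicative weights.

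We show that Berlekamp's volume bound is attained on every graph, with no loss and for all parameters: $Q$ queries overcome $L$ adversarial lies whenever $n\sum_{i\le L}\binom Qi\le 2^Q$. Under independent noise the same strategy attains the exact sphere-packing bound of the binary symmetric channel. Whenever these bounds are $\bigo(\log n)$, we prove that they are optimal up to an \emph{additive constant}. For example, the query complexity for a fixed rate of lies $r<1/2$ is $\frac{\log_2 n-\frac12\log_2\log_2 n}{1-H(r)}+\bigo(1)$. For any number of lies, and for any confidence if the error probability $p$ is bounded away from $1/2$, the bounds are optimal up to a factor $1+o(1)$.

When $p$ approaches $1/2$, even the familiar leading term $\frac{\log_2 n}{1-H(p)}$ can be beaten on every graph. We prove matching bounds in which $n$ is replaced by $2+n(1-H(p))$. We also remove the $\log\log n$ term from the best known bound on the expected number of queries.
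\end{abstract}

\section{Introduction}\label{sec:intro}

We study a two-player game on a connected graph $G=(V,E)$ with $n\ge2$ vertices and positive edge lengths.
\begin{quote}
The \emph{Responder} hides a \emph{target} $v^*\in V$. A \emph{round} begins with the \emph{Questioner} naming a vertex $q$. The correct reply is ``yes'' if $q=v^*$, and otherwise it is any neighbor of $q$ that starts a shortest path from $q$ to $v^*$. Some rounds are \emph{faulty}, and in those the Responder may reply with ``yes'' or with any neighbor. After the last round the Questioner has to output $v^*$.
\end{quote}
In the \emph{adversarial} model the Responder chooses up to $L$ faulty rounds (\emph{lies}). The \emph{linearly bounded} model is the case $L=\lfloor rQ\rfloor$, where $Q$ is the length of the game and $r<1/2$. In the \emph{probabilistic} model the rounds are faulty independently with a known probability $0<p<1/2$. There the Responder does not see future faults, and for every target the output must be correct with probability at least $1-\delta$. By \emph{query complexity} we mean the least $Q$ that suffices on all $n$-vertex graphs.

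The game extends binary search with three-way comparisons from paths to graphs~\cite{OP06,EKS16}. It is also the basis of a general approach to interactive learning of rankings, clusterings and classifiers~\cite{EK17}.

Write $I(p)=1-H(p)$, where $H$ is the binary entropy. Improving on~\cite{EKS16}, Dereniowski, Tiegel, Uzna\'nski and Wolleb-Graf~\cite{DTUW19} showed that $\log_2 n/I(r)$ queries suffice in the linearly bounded model, and derived from this a bound for the probabilistic model. The best bound for the latter model is due to Dereniowski, \L{}ukasiewicz and Uzna\'nski~\cite{DLU25}:
\begin{equation}\label{eq:DLU}
\frac1{I(p)}\Big(\log_2 n+\bigo\big(\sqrt{\log n\log\delta^{-1}}\big)+\bigo(\log\delta^{-1})\Big).
\end{equation}
They point out that they know of no lower bound on the lower-order terms that depend on $n$.

\subsection{Our Contribution --- Optimal Query Complexity}

Berlekamp's volume bound~\cite{Ber68} is a necessary condition for identifying one of $n$ objects by yes/no questions. For such questions it is not sufficient: three objects already cannot be told apart when a third of the answers may be lies~\cite{Ber68,SW92}. For vertex queries we prove that it is always sufficient.

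\begin{theorem}\label{th:lies}
If $n\sum_{i=0}^{L}\binom Qi\le2^Q$, then on every $n$-vertex graph a deterministic strategy finds the target with $Q$ queries in the presence of $L$ lies.
\end{theorem}

Let $F^p_Q(x)$ equal $\Pr[\Bin(Q,p)\le x]$ for integer $x$, interpolated linearly between consecutive integers, and let $F_Q=F_Q^{1/2}$. The condition of Theorem~\ref{th:lies} reads $nF_Q(L)\le1$. For the probabilistic model define the \emph{budget} $x=x(Q,p,\delta)$ and the number $\beta$ by
\[F^p_Q(x)=1-\delta,\qquad \beta(Q,p,\delta)=F_Q(x).\]
The inequality $n\beta\le1$ is the sphere-packing bound for sending one of $n$ messages with $Q$ uses of a binary symmetric channel~\cite{SGB67,PPV10}.

\begin{theorem}\label{th:noise}
If $n\,\beta(Q,p,\delta)\le1$, then on every $n$-vertex graph a strategy finds the target with $Q$ queries in the probabilistic model, with probability at least $1-\delta$.
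\end{theorem}

A vertex query has more than two possible replies, so the classical lower bounds do not apply to it directly. We show that on a path they hold up to a factor in $n$, which is constant when the budget is bounded away from $Q/2$.

\begin{theorem}\label{th:lower}
Suppose that $Q\ge1$ queries suffice on the $n$-vertex path. In the adversarial model put $\beta=F_Q(L)$. In the probabilistic model assume $\delta\le1/2$ and put $\beta=\beta(Q,p,\delta)$ and $L=\lceil x(Q,p,\delta)\rceil$. Then $n\beta\le Q+1$. Moreover, if $\eps=\frac12-\frac LQ>0$, then $n\beta\le C/\eps^2$ for an absolute constant $C$.
\end{theorem}

\begin{corollary}\label{cor:opt}
Let $Q_0$ be the least $Q$ that satisfies the condition of Theorem~\ref{th:lies}, or that of Theorem~\ref{th:noise} with $\delta\le1/2$. Let $Q^*\le Q_0$ be the query complexity in the corresponding model.
\begin{enumerate}
\item[(a)] If $Q_0\le K\log_2n$, then $Q^*=Q_0-\bigo_K(1)$.
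\item[(b)] Fix $p_0<1/2$. As $Q_0\to\infty$ we have $Q^*=(1-o(1))Q_0$, uniformly over all $n$ and $L$, respectively over all $n$, $\delta$ and $p\le p_0$.
\end{enumerate}
\end{corollary}

Part (a) covers $L=\bigo(\log n)$, and it covers $p\le p_0$ with $\delta\ge n^{-\bigo(1)}$. Its hypothesis cannot be dropped. For $n=3$, asking the same query $2L+1$ times is enough (see Section~\ref{sec:half}), whereas $Q_0=2L+\Theta(\sqrt L)$.

\paragraph{Explicit form of the bounds.}
Let $\Gamma=\frac{1-p}p$, and let $\cN$ be the standard normal distribution function.

\begin{corollary}\label{cor:explicit}
For fixed $0<r<1/2$, the query complexity in the linearly bounded model is
\[\frac{1}{I(r)}\Big(\log_2n-\tfrac12\log_2\log_2n\Big)+\bigo(1).\]
For fixed $0<p<1/2$ and $0<\delta\le1/2$, the query complexity in the probabilistic model is
\[\frac1{I(p)}\bigg(\log_2n+\cN^{-1}(1-\delta)\,\log_2\Gamma\,\sqrt{\frac{p(1-p)\log_2n}{I(p)}}-\tfrac12\log_2\log_2n\bigg)+\bigo(1).\]
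\end{corollary}

\paragraph{Error probability close to $1/2$.}
Part (b) of Corollary~\ref{cor:opt} leaves out $p\to1/2$. One might expect $\log_2n/I(p)$ to remain a lower bound there, as it is for two-way comparisons. This is false.

\begin{theorem}\label{th:half}
There is an absolute constant $\delta_0>0$ with the following property. For all $n\ge2$, $\frac14\le p<\frac12$ and $\delta\le\delta_0$, the query complexity in the probabilistic model is
\[\frac1{I(p)}\Big(\log_2\tilde n+\Theta\big(\sqrt{\log\tilde n\log\delta^{-1}}+\log\delta^{-1}\big)\Big),\qquad\text{where }\tilde n=2+nI(p).\]
The constants in $\Theta(\cdot)$ are absolute.
\end{theorem}

\paragraph{Comparison with~\cite{DTUW19,DLU25}.}
Corollary~\ref{cor:explicit} lowers the bound $\log_2n/I(r)$ by an unbounded amount. For fixed $p$ and $\delta$ it replaces the lower-order terms of~\eqref{eq:DLU} by the true ones, down to $\bigo(1)$. Theorem~\ref{th:half} improves~\eqref{eq:DLU} by an unbounded \emph{factor}: for $n\le1/I(p)$ the complexity is $\Theta(\log\delta^{-1}/I(p))$, regardless of $n$. The improvement for the expected number of queries is in Appendix~\ref{sec:expected}.

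\subsection{Our Contribution --- Algorithmic Techniques}

As in~\cite{EKS16,DTUW19,DLU25}, every query goes to a weighted median. In place of exponential weights we use binomial ones, which come from Berlekamp's volume. Cesa-Bianchi, Freund, Helmbold and Warmuth~\cite{CFHW96} made the same replacement for prediction with expert advice. With these weights, a reply that points to a neighbor cannot increase the normalized volume.

The difficulty lies in yes-answers at a vertex that holds most of the weight, since these can increase the volume. In~\cite{DTUW19} such answers are paired with no-answers, and in~\cite{DLU25} the heaviest vertex is left out of the potential. Both arguments use weights that depend only on the lie counters, while binomial weights also change with time. Our observation is that a yes-answer may raise the volume, but \emph{never past an integer}. This follows from the symmetry and log-concavity of the binomial coefficients, and it makes amortization unnecessary.

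For the lower bound, the Responder on a path behaves like a binary channel until the target itself is queried. We show that only the last $\bigo(\eps^{-2})$ rounds offer the Questioner a useful chance of hitting the target. The strategy behind Theorem~\ref{th:half} uses a fact with no analogue for two-way comparisons: one of any three candidates can be discarded at a cost that does not depend on $p$.

\subsection{Related Work}

Searching with lies is surveyed in~\cite{Pel02}. Rivest et al.~\cite{RMK80} applied the volume to comparison queries. Spencer~\cite{Spe92} solved the game with arbitrary yes/no questions for every fixed $L$ and large $Q$.

Noisy search with two-way comparisons is studied in~\cite{BZ74,FRPU94,BH08,GX23,GP24,DLU25}. In particular, Gretta and Price~\cite{GP24} prove a worst-case lower bound with leading term $\log_2n/I(p)$, and Gu and Xu~\cite{GX23} find the expected complexity for constant $p$ up to a factor $1+o(1)$.

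The expression of the sphere-packing bound through hypothesis testing, which we use in Section~\ref{sec:lower}, is that of Polyanskiy, Poor and Verd\'u~\cite{PPV10}. The second formula of Corollary~\ref{cor:explicit} is the inverse of their expansion of the maximal code size for the binary symmetric channel. Thus, for fixed $p$ and $\delta$, searching the worst graph costs as much as optimal channel coding, up to $\bigo(1)$ rounds.

\section{Preliminaries}\label{sec:prelim}

Let $d(u,v)$ be the distance in $G$ and $\omega(e)$ the length of an edge $e$. A reply ``yes'' is a \emph{yes-answer}, and any other reply is a \emph{no-answer}. A yes-answer at $q$ is \emph{compatible} with $q$ only. A no-answer $u$ at $q$ is compatible with the vertices of
\[N(q,u)=\{v : d(q,v)=\omega(\{q,u\})+d(u,v)\}.\]
The \emph{lie counter} $\ell_v$ is the number of replies so far that are not compatible with $v$. Thus $\ell_{v^*}$ is at most the number of faulty rounds.

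For weights $\mu\colon V\to[0,\infty)$ we write $\mu(U)=\sum_{v\in U}\mu(v)$. A \emph{median} of $\mu$ is a vertex $q$ that minimizes $\Phi(q)=\sum_v\mu(v)d(q,v)$.

\begin{lemma}[\cite{EKS16}]\label{lem:median}
If $q$ is a median of $\mu$, then $\mu(N(q,u))\le\mu(V)/2$ for every neighbor $u$ of $q$.
\end{lemma}
\begin{proof}
Moving from $q$ to $u$ shortens the distances to $N(q,u)$ by $\omega(\{q,u\})$ and lengthens the others by at most that much. Hence $0\le\Phi(u)-\Phi(q)\le\omega(\{q,u\})\big(\mu(V)-2\mu(N(q,u))\big)$.
\end{proof}

We have $F_0(y)=\min\{1,\max\{0,y+1\}\}$ and $F_j^p(y)=\E[F_0(y-\Bin(j,p))]$. Consequently, for all real $y$,
\begin{equation}\label{eq:F}
F_j(y)=\tfrac12\big(F_{j-1}(y)+F_{j-1}(y-1)\big)\quad(j\ge1),\qquad F_j(y)+F_j(j-1-y)=1.
\end{equation}
For $z\in\{0,1\}^Q$ let $|z|$ be the number of ones. A \emph{test} is a function $T\colon\{0,1\}^Q\to[0,1]$. By the Neyman--Pearson lemma, $\beta(Q,p,\delta)$ is the least mean of $T$ under fair bits, among tests whose mean under independent Bernoulli$(p)$ bits is at least $1-\delta$. The minimum is attained by $T(z)=F_0(x-|z|)$.

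Let $D(a\|p)=a\ln\frac ap+(1-a)\ln\frac{1-a}{1-p}$. Besides the usual Chernoff--Hoeffding bounds we use the inequality of Zubkov and Serov~\cite{ZS13}: for $B\sim\Bin(Q,p)$ and integers $1\le k<Q$,
\begin{equation}\label{eq:ZS}
\Pr[B<k]\;\le\;\cN\Big(\operatorname{sgn}\big(\tfrac kQ-p\big)\sqrt{2Q\,D\big(\tfrac kQ\,\|\,p\big)}\Big)\;\le\;\Pr[B\le k].
\end{equation}
If $\delta\le1/2$ and $L=\lceil x(Q,p,\delta)\rceil$, then $\Pr[B\le L]\ge1/2$, so the left inequality gives
\begin{equation}\label{eq:med}
L+1\ge Qp.
\end{equation}

\section{Vertex Searching}\label{sec:vertex}

Algorithm~\ref{alg} is given the number of rounds $Q$ and a real budget $x$. With $j$ rounds left, the \emph{volume} of the game is
\[W_j=\sum_{v\in V}F_j(x-\ell_v).\]
For integer $x$, this is the expected number of vertices that would finish with $\ell_v\le x$ if each remaining reply were compatible with each vertex with probability $1/2$. The weight of a vertex is the amount by which its contribution depends on the next reply.

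\begin{algorithm}[ht]
\SetAlgoRefName{VOLUME}
\caption{Vertex queries with $Q$ rounds and budget $x$.}\label{alg}
\lFor{$v\in V$}{$\ell_v\gets0$}
\For{$j=Q,Q-1,\ldots,1$}{
  \lFor{$v\in V$}{$\mu(v)\gets F_{j-1}(x-\ell_v)-F_{j-1}(x-\ell_v-1)$}
  query a median of $\mu$\;
  \lFor{each $v$ that is not compatible with the reply}{$\ell_v\gets\ell_v+1$}
}
\end{algorithm}

\subsection{Analysis of the Strategy}

All our worst-case upper bounds rest on the following statement.

\begin{theorem}\label{th:volume}
Let $m\ge1$ be an integer with $nF_Q(x)\le m$. For every sequence of replies, Algorithm~\ref{alg} ends with $\sum_vF_0(x-\ell_v)\le m$.
\end{theorem}

Since $W_Q=nF_Q(x)$, it is enough to show that $W_j\le m$ implies $W_{j-1}\le m$. Lemmas~\ref{lem:no} and~\ref{lem:yes} do this for the two kinds of replies. In their proofs $\ell_v$ denotes the counter before the reply.

\begin{lemma}\label{lem:no}
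After a no-answer, $W_{j-1}\le W_j$.
\end{lemma}
\begin{proof}
Let $q$ be the query and $u$ the reply. By Lemma~\ref{lem:median} and~\eqref{eq:F},
\[W_{j-1}=\sum_vF_{j-1}(x-\ell_v-1)+\mu(N(q,u))\le\sum_vF_{j-1}(x-\ell_v-1)+\tfrac12\mu(V)=W_j.\qedhere\]
\end{proof}

\begin{lemma}\label{lem:psi}
For each $j\ge1$ there is a convex nondecreasing $\psi\colon[0,1]\to[0,1]$ with $\psi(0)=0$ and $\psi(1)=1$ such that, for all real $y$,
\[\psi(F_j(y))=F_{j-1}(y-1)\qquad\text{and}\qquad\psi(1-F_j(y))=1-F_{j-1}(y).\]
\end{lemma}
\begin{proof}
The function $F_j$ is an increasing bijection from $[-1,j]$ to $[0,1]$, so the first identity on this interval defines $\psi$. Outside the interval, $F_j(y)$ and $F_{j-1}(y-1)$ are both $0$ or both $1$.

For $k=0,\ldots,j$ and $y\in[k-1,k]$, the functions $F_j(y)$ and $F_{j-1}(y-1)$ are linear with slopes $\binom jk2^{-j}$ and $\binom{j-1}{k-1}2^{-j+1}$. So $\psi$ is piecewise linear with consecutive slopes $2k/j$. These are nonnegative and increasing, hence $\psi$ is nondecreasing and convex. Finally, the symmetry in~\eqref{eq:F} gives
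\[\psi(1-F_j(y))=\psi(F_j(j-1-y))=F_{j-1}(j-2-y)=1-F_{j-1}(y).\qedhere\]
\end{proof}

\begin{lemma}\label{lem:yes}
If $W_j\le m$ for an integer $m\ge1$, then $W_{j-1}\le m$ after a yes-answer.
\end{lemma}
\begin{proof}
Let $q$ be the query and put $y_v=F_j(x-\ell_v)$. All counters except $\ell_q$ increase, so by Lemma~\ref{lem:psi},
\[W_{j-1}=1-\psi(1-y_q)+\sum_{v\ne q}\psi(y_v).\]
Extend $\psi$ to a nondecreasing function on $[0,\infty)$ by setting $\psi(k+y)=k+\psi(y)$ for integers $k\ge0$ and $y\in[0,1]$. If two of the numbers $y_v$, $v\ne q$, lie in $(0,1)$, move them apart, keeping their sum, until one of them reaches $0$ or $1$. By convexity this does not decrease $\sum_{v\ne q}\psi(y_v)$. Repeating the step leaves at most one fractional number, and therefore
\[\sum_{v\ne q}\psi(y_v)\le\psi\Big(\sum_{v\ne q}y_v\Big)\le\psi(m-y_q)=m-1+\psi(1-y_q).\]
Hence $W_{j-1}\le m$.
\end{proof}

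This proves Theorem~\ref{th:volume}.

\subsection{Proofs of Theorems~\ref{th:lies} and~\ref{th:noise}}

For Theorem~\ref{th:lies} take $x=L$ and $m=1$. At the end at most one vertex has $\ell_v\le L$, and the target is such a vertex.

For Theorem~\ref{th:noise} take $x=x(Q,p,\delta)$ and $m=1$. At the end the numbers $F_0(x-\ell_v)$ sum to at most $1$. Output each $v$ with probability $F_0(x-\ell_v)$, and an arbitrary vertex with the remaining probability. The number $B\sim\Bin(Q,p)$ of faulty rounds is at least $\ell_{v^*}$. So the output is correct with probability at least $\E[F_0(x-B)]=F_Q^p(x)=1-\delta$.\qed

\section{Lower Bounds}\label{sec:lower}

In this section $G$ is the path $1,2,\ldots,n$. The Responders we construct give wrong replies in all faulty rounds, so the bounds also hold if this is required of them. We write $b_\ell=\binom Q\ell2^{-Q}$.

\subsection{Proof of Theorem~\ref{th:lower}}

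We may assume that the strategy asks exactly $Q$ queries. At each vertex single out two replies, \emph{left} and \emph{right}, letting the yes-answer stand in for the missing neighbor at an endpoint. If the queried vertex is not the target, then exactly one of the two is correct.

Given a target $v$ and a fault pattern $z\in\{0,1\}^Q$, the Responder plays round $t$ as follows. If the query is not $v$, the reply is the correct one of left and right when $z_t=0$, and the other one when $z_t=1$. If the query is $v$, the reply is yes when $z_t=0$, and a neighbor when $z_t=1$. Let $\tau\in\{0,\ldots,Q,\infty\}$ be the number of rounds completed when the strategy first queries or outputs $v$. A correct output implies $\tau\le Q$.

In this subsection, $\Pr$ and $\E$ refer to independent and \emph{uniformly} random $v$ and $z$, together with the random bits of the strategy.

\begin{lemma}\label{lem:hit}
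For $0\le t\le Q$, the event $\{\tau=t\}$ has probability at most $1/n$ and is independent of $(z_{t+1},\ldots,z_Q)$.
\end{lemma}
\begin{proof}
Fix the random bits of the strategy. The event depends only on $(v,z_1,\ldots,z_t)$. When it occurs, the first $t$ replies form a string in $\{\text{left},\text{right}\}^t$. This string determines $v$, which is the next query or the output, and then it determines $z_1,\ldots,z_t$. So the event contains at most $2^t$ of the $n2^t$ possible tuples.
\end{proof}

Put $w(\ell)=1$ for $\ell\le L$. For $\ell>L$ put $w(\ell)=0$ in the adversarial model and $w(\ell)=\Gamma^{L-\ell}$ in the probabilistic one.

\begin{lemma}\label{lem:NP}
$\beta\le\E\big[w(|z|)\,\one_{\tau\le Q}\big]$.
\end{lemma}
\begin{proof}
In the adversarial model $\tau\le Q$ whenever $|z|\le L$, and the claim follows.

In the probabilistic model the true distribution of $z$ has density $\Lambda=(2p)^{|z|}(2-2p)^{Q-|z|}$ with respect to the uniform one. Let $\lambda$ be the value of $\Lambda$ at $|z|=L$, so that $\min\{\Lambda,\lambda\}=\lambda w(|z|)$. Write $a_+=\max\{a,0\}$. The test $T=F_0(x-|z|)$ equals $1$ for $|z|<L$ and $0$ for $|z|>L$. Hence $\Lambda T=(\Lambda-\lambda)_++\lambda T$, and
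\[\E(\Lambda-\lambda)_++\lambda\beta=1-\delta\le\E[\Lambda\one_{\tau\le Q}]\le\E(\Lambda-\lambda)_++\lambda\,\E\big[w(|z|)\one_{\tau\le Q}\big].\qedhere\]
\end{proof}

The two lemmas give $n\beta\le Q+1$. This also proves the second bound when $Q\eps^2<1$, so from now on $Q\eps^2\ge1$.

Let $A\ge4$ be a large absolute constant, and put $J=A/\eps^2$ and $J_\ell=J/\sqrt{w(\ell)}\in[J,\infty]$. Let $a_j$ be the number of ones among the last $j$ bits of $z$. Call $z$ \emph{irregular} if $a_j>\frac{1-\eps}2j$ for some $j$ with $J_{|z|}\le j\le Q$, and \emph{regular} otherwise. We split the expectation in Lemma~\ref{lem:NP} accordingly.

\paragraph{Regular patterns.}
Suppose that $z$ is regular and $\tau=Q-j$. Then $a_j\le\frac{1-\eps}2j$ or $j<J_{|z|}$. The first event has probability at most $e^{-\eps^2j/2}$ and is independent of $\{\tau=Q-j\}$. The second implies $w(|z|)\le\min\{1,J^2/j^2\}$. By Lemma~\ref{lem:hit}, regular patterns contribute at most
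\begin{equation}\label{eq:regular}
\frac1n\sum_{j\ge0}\Big(e^{-\eps^2j/2}+\min\{1,J^2/j^2\}\Big)\le\frac1n\Big(2+\frac2{\eps^2}+2J\Big)=\bigo\Big(\frac A{n\eps^2}\Big).
\end{equation}

\paragraph{Irregular patterns.}
It remains to show that these contribute at most $\beta/2$. Let $\rho_\ell$ be the probability that $z$ is irregular, given $|z|=\ell$. We claim that
\begin{equation}\label{eq:rho}
\rho_\ell\le\frac{16}A\cdot\frac\ell Q\cdot\sqrt{w(\ell)}.
\end{equation}
This is trivial if $J_\ell>Q$, because then $\rho_\ell=0$.

Suppose that $J_\ell\le Q$ and $\ell\le L+\eps Q/4$, so that $\ell/Q\le\frac12-\frac34\eps$. Given $|z|=\ell$, the sequence $a_j/j$ for $j=Q,Q-1,\ldots,1$ is a martingale with mean $\ell/Q$. Since $a_j$ is hypergeometric, the variance of $a_j/j$ is at most $\ell/(Qj)$. An irregular pattern deviates from the mean by more than $\eps/4$ at some $j\ge J_\ell$. Doob's maximal inequality gives $\rho_\ell\le16\ell/(\eps^2QJ_\ell)$, which is~\eqref{eq:rho}.

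Now let $\ell>L+\eps Q/4$. In the adversarial model $J_\ell=\infty$. In the probabilistic model, \eqref{eq:med} gives $\frac12-p\ge\eps-\frac1Q\ge\frac\eps2$, and so $\ln\Gamma\ge4(\frac12-p)\ge2\eps$. Thus
\begin{equation}\label{eq:w}
\sqrt{w(L+i)}\le e^{-\eps i}\qquad(i\ge0),
\end{equation}
and $J_\ell\ge A\eps^{-2}e^{\eps^2Q/4}>Q$. This proves~\eqref{eq:rho} in all cases.

Irregular patterns contribute at most $\sum_\ell b_\ell w(\ell)\rho_\ell$. In the adversarial model this is at most $16\beta/A$, and we are done. In the probabilistic model the terms with $\ell<L$ add up to at most $16\beta/A$, because $F_Q(L-1)\le\beta$.

For $\ell\ge L$ we have $b_\ell w(\ell)=\Pr[\Bin(Q,p)=\ell]/\lambda$. The ratio of the values at $\ell+1$ and at $\ell$ is $\frac{(Q-\ell)p}{(\ell+1)(1-p)}$. By~\eqref{eq:med} it is at most $2$ for $\ell=L$ and at most $1$ for $\ell>L$. Hence $b_\ell w(\ell)\le2b_L$, and by~\eqref{eq:rho} and~\eqref{eq:w},
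\[\sum_{\ell\ge L}b_\ell w(\ell)\rho_\ell\le\frac{32\,b_L}A\sum_{i\ge0}\frac{L+i}Qe^{-\eps i}\le\frac{32}A\,S,\qquad\text{where }S=b_L\Big(\frac{2L}{\eps Q}+\frac1{\eps^2Q}\Big).\]
We check that $S=\bigo(\beta)$.
\begin{itemize}
\item Let $\eps\le1/8$. Then $S\le2b_L/\eps$. For $1\le i\le1/\eps$ we have $i\le\eps Q$, and so
\[\frac{b_{L-i}}{b_L}\ge\Big(\frac{L-i}{Q-L+i}\Big)^i\ge\Big(\frac{1-4\eps}{1+4\eps}\Big)^{1/\eps}\ge3^{-8}.\]
Summing over these $i$ gives $\beta\ge F_Q(L-1)=\Omega(b_L/\eps)$.
\item Let $\eps>1/8$. Then $S=\bigo(b_L(L+1)/Q)$. If $L\ge1$, then $\beta\ge b_{L-1}\ge b_LL/Q$. If $L=0$, then $(x+1)(1-p)^Q=1-\delta\ge1/2$, so $\beta=(x+1)b_0\ge b_0/2$.
\end{itemize}
Thus irregular patterns contribute $\bigo(\beta/A)$, which is at most $\beta/2$ for large $A$. Lemma~\ref{lem:NP} and~\eqref{eq:regular} now yield $n\beta=\bigo(\eps^{-2})$.\qed

\subsection{Proof of Corollary~\ref{cor:opt}}

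Fix $L$, or fix $p$ and $\delta$. Write $\beta_Q$ and $L_Q$ for the numbers $\beta$ and $L$ of Theorem~\ref{th:lower} at length $Q$. Note that $L_Q$ is nondecreasing in $Q$. The first lemma converts a factor in $n$ into a number of queries.

\begin{lemma}\label{lem:decay}
Let $\eps>0$ and suppose that $L_Q+1\le(\frac12-\eps)Q$. Then $\beta_{Q+3}\le(1-\eps^2/4)\beta_Q$.
\end{lemma}
\begin{proof}
Write $L=L_Q$. For $k\le L$ we have $b_{k-1}\le(1-2\eps)b_k$, and so $F_Q(k-1)\le(1-2\eps)F_Q(k)$. In the adversarial model, \eqref{eq:F} gives $\beta_{Q+3}\le\beta_{Q+1}\le(1-\eps)\beta_Q$.

In the probabilistic model let $T(z)=F_0(x-|z|)$ be the optimal test on $Q$ bits. Let $T_0=T\cdot\one_{|z|\in\{L-1,L\}}$, and let $\alpha$ be the mean of $T_0$ under fair bits. Then $\alpha=\beta_Q-F_Q(L-2)\ge2\eps\beta_Q$ and $\alpha\le2b_{L+1}$. With three further bits $z'$, define the test
\[T'(z,z')=T(z)-\tfrac12T_0(z)\,\one_{z'=111}+\frac\alpha{2\Gamma b_{L+1}}\,\one_{|z|=L+1}\,\one_{z'=000}.\]
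Let $\lambda$ be as in Lemma~\ref{lem:NP}. Under Bernoulli$(p)$ bits, the subtracted term has mean at most $\frac12p^3\Gamma\lambda\alpha$. The added term has mean $\frac12(1-p)^3\Gamma^{-2}\lambda\alpha$, which is the same number. So $T'$ still has mean at least $1-\delta$.

Under fair bits the mean of $T'$ is $\beta_Q-\frac\alpha{16}(1-\Gamma^{-1})$. By~\eqref{eq:med} we have $p\le\frac12-\eps$, hence $1-\Gamma^{-1}\ge2\eps$, and the claim follows.
\end{proof}

The second lemma records the standard bounds for telling two vertices apart. Let $\gamma=2\sqrt{p(1-p)}$.

\begin{lemma}\label{lem:two}
Suppose that $Q$ queries suffice on the path. In the adversarial model $Q\ge2L+1$. In the probabilistic model $\delta\ge\gamma^{2Q}/4$ and $\delta\ge\gamma^{Q+1}/(4Q+4)$.
\end{lemma}
\begin{proof}
Take the target in $\{1,2\}$. If $Q\le2L$, the Responder replies as for target $1$ in the first $L$ rounds and as for target $2$ afterwards, and both targets remain possible.

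In the probabilistic model, a faulty reply at vertex $1$ or $2$ is the correct reply for the other target, and a faulty reply elsewhere is yes. The game can then be simulated from $Q$ noisy copies of the bit that identifies the target. If $P_1$ and $P_2$ are the two distributions of these copies, then $\delta\ge\frac12\sum_y\min\{P_1(y),P_2(y)\}$. By Cauchy--Schwarz the sum is at least $\frac12\big(\sum_y\sqrt{P_1(y)P_2(y)}\big)^2=\gamma^{2Q}/2$. Keeping only the strings with $\lceil Q/2\rceil$ ones shows that it is also at least $\frac{2^Q}{Q+1}(p(1-p))^{(Q+1)/2}$.
\end{proof}

\paragraph{Part (a).}
We may assume that $K\ge1$ and that $Q_0$ is large in terms of $K$. Define $\eps_0>0$ by $I(\frac12-2\eps_0)=\frac1{2K}$. We have $\beta_{Q_0}\le1/n\le2^{-Q_0/K}$, while $F_Q(k)\ge2^{-QI(k/Q)}/(Q+1)$ for integers $0\le k\le Q/2$. Therefore $L_{Q_0}\le(\frac12-2\eps_0)Q_0+2$.

Choose $s=s(K)$ with $(1-\eps_0^2/4)^{-s}\ge C/\eps_0^2$, and let $Q_1=Q_0-1-3s$. Since $Q_0$ is large, $L_Q+1\le(\frac12-\eps_0)Q$ for all $Q_1\le Q\le Q_0$. The minimality of $Q_0$ gives $n\beta_{Q_0-1}>1$, so $n\beta_{Q_1}>C/\eps_0^2$ by Lemma~\ref{lem:decay}. By Theorem~\ref{th:lower}, $Q_1$ queries do not suffice on the path.

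\paragraph{Part (b).}
Fix a large $K$, and put $\eta=K^{-1/2}$ and $Q=Q_0-1$. By part (a) we may assume $\log_2n<Q_0/K$. Then $F_Q(L_Q)\ge\beta_Q>2^{-Q_0/K}$, and Hoeffding's inequality gives $L_Q\ge(\frac12-\eta)Q$. In the adversarial model Lemma~\ref{lem:two} yields $Q^*\ge(1-2\eta)Q$.

In the probabilistic model, with $B\sim\Bin(Q,p)$,
\[\delta\le\Pr[B\ge L_Q]\le\E[\Gamma^B]\,\Gamma^{-L_Q}\le\gamma^Q\Gamma^{\eta Q}.\]
For $p\le p_0$ we have $\ln\gamma^{-1}=\Omega(1)$ and $\ln\Gamma=\bigo(\ln\gamma^{-1})$. Comparing with the last bound of Lemma~\ref{lem:two}, we get $Q^*\ge(1-\bigo(\eta))Q_0-\bigo(\log Q_0)$. As $K$ was arbitrary, the claim follows.\qed

\subsection{Proof of Corollary~\ref{cor:explicit}}

If $x/Q$ stays in a compact subinterval of $(0,\frac12)$, then Stirling's formula gives
\[-\log_2F_Q(x)=Q\,I(x/Q)+\tfrac12\log_2Q+\bigo(1).\]
In the linearly bounded model $x=\lfloor rQ\rfloor$, and the right-hand side is $QI(r)+\frac12\log_2Q+\bigo(1)$. By Theorems~\ref{th:lies} and~\ref{th:lower}, the optimal $Q$ makes this equal to $\log_2n+\bigo(1)$. Solving for $Q$ gives the first formula.

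In the probabilistic model let $\zeta=\cN^{-1}(1-\delta)$. The Berry--Esseen theorem gives $x=Qp+\zeta\sqrt{Qp(1-p)}+\bigo(1)$. Since $I'(p)=-\log_2\Gamma$,
\[-\log_2\beta_Q=QI(p)-\zeta\log_2\Gamma\,\sqrt{Qp(1-p)}+\tfrac12\log_2Q+\bigo(1).\]
Equating this with $\log_2n$ shows that $Q_0$ is given by the second formula, and Corollary~\ref{cor:opt}(a) applies.\qed

\section{Searching with Error Probability Close to $1/2$}\label{sec:half}

We prove Theorem~\ref{th:half}, working with natural logarithms. Put
\[\xi=\tfrac12-p,\qquad\iota=D(p\|\tfrac12)=I(p)\ln2,\qquad\nu=\ln\tilde n,\qquad\kappa=\ln\delta^{-1}.\]
For $p\ge1/4$ we have $2\xi^2\le\iota\le4\xi^2$ and $\ln\Gamma\le8\xi$. The choice of $\delta_0$ lets us assume that $\kappa$ exceeds any given absolute constant. We must show that the optimal $Q$ satisfies $Q\iota=\nu+\Theta(\sqrt{\nu\kappa}+\kappa)$.

\subsection{The Upper Bound}

\begin{lemma}\label{lem:triple}
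Given three vertices, one can discard one of them after $k$ queries, in such a way that the target is discarded with probability at most $e^{-k/18}$.
\end{lemma}
\begin{proof}
Give weight $1$ to the three vertices and weight $0$ to all others, and query a median $k$ times. By Lemma~\ref{lem:median} a no-answer is compatible with weight at most $3/2$. So every reply is compatible with at most one of the three. Discard a vertex that is compatible with at most $k/3$ replies. The target is compatible with all non-faulty replies, and $\Pr[\Bin(k,1-p)\le k/3]\le e^{-k/18}$ by Hoeffding's inequality.
\end{proof}

The same median finds the target among $n=3$ vertices with $2L+1$ queries in the adversarial model: the target is the only vertex compatible with more than $L$ replies.

The strategy has three phases, and each of them loses the target with probability at most $\delta^2\le\delta/3$.

\paragraph{Reducing to $m=\lceil1/I(p)\rceil$ candidates.}
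Let $Q_1=\lceil(\sqrt\nu+6\sqrt\kappa)^2/\iota\rceil$, $r=p+\sqrt{\kappa/Q_1}$ and $L=\lfloor rQ_1\rfloor$. Then $r<1/2$, and by the convexity of $D(\cdot\|\frac12)$,
\[Q_1D(r\|\tfrac12)\ge Q_1\iota-Q_1(r-p)\ln\Gamma\ge Q_1\iota-6\sqrt{\kappa Q_1\iota}\ge\nu.\]
Hence $nF_{Q_1}(L)\le ne^{-\nu}\le m$. Run Algorithm~\ref{alg} for $Q_1$ rounds with budget $L$, and keep the vertices with $\ell_v\le L$. By Theorem~\ref{th:volume} there are at most $m$ of them. The target is lost only if more than $rQ_1$ rounds are faulty, which has probability at most $e^{-2\kappa}=\delta^2$.

\paragraph{Reducing to two candidates.}
We hold a tournament with a growing number of repetitions, in the style of~\cite{FRPU94}. In stage $i=1,2,\ldots$, if $s\ge3$ candidates remain, form $\lfloor s/3\rfloor$ disjoint triples and apply Lemma~\ref{lem:triple} to each with $k=\lceil18(2\kappa+i)\rceil$. A stage multiplies $s-2$ by at most $2/3$, and it has at most $s-2$ triples. So this phase uses at most
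\[\sum_{i\ge1}m(2/3)^{i-1}\lceil18(2\kappa+i)\rceil=\bigo(\kappa/\iota)\]
queries. The target lies in at most one triple per stage, so it is lost with probability at most $\sum_{i\ge1}e^{-2\kappa-i}\le\delta^2$.

\paragraph{Choosing the output.}
If two candidates remain, query one of them $\lceil\kappa/\xi^2\rceil$ times. Output it if most replies are yes, and output the other one otherwise. By Hoeffding's inequality this errs with probability at most $\delta^2$.

\medskip
In total we ask $\big(\nu+\bigo(\sqrt{\nu\kappa}+\kappa)\big)/\iota$ queries.

\subsection{The Lower Bound}

Suppose that $Q$ queries suffice on the path. Since $-\ln\gamma^2=-\ln(1-4\xi^2)\le\frac83\iota$, Lemma~\ref{lem:two} gives $Q\iota\ge\frac38(\kappa-\ln4)\ge\kappa/3$. This proves the bound when $\nu\le\kappa/4$. If $\nu>\kappa/4$ and $Q\iota>2\nu$, the bound is immediate as well. So assume $\nu>\kappa/4$ and $Q\iota\le2\nu$. Both $\nu$ and $Q\ge\kappa$ are then large, and Theorem~\ref{th:lower} gives
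\[\beta\le\frac{Q+1}n=\bigo(\nu e^{-\nu}).\]
Let $L=\lceil x(Q,p,\delta)\rceil$. As $\beta<1/2$, we have $L\le Q/2$, and~\eqref{eq:med} gives $L\ge2$.

Apply the left inequality of~\eqref{eq:ZS} with $k=L+1$. Since $\Pr[\Bin(Q,p)\le L]\ge1-e^{-\kappa}$ and $\kappa$ is large, it yields $k/Q>p$ and $2QD(k/Q\|p)\ge\kappa$. Moreover $D(a\|p)\le\frac{(a-p)^2}{p(1-p)}\le6(a-p)^2$. Therefore $r=(L-1)/Q<1/2$ satisfies
\[r-p\ge\sqrt{\frac\kappa{12Q}}-\frac2Q\ge\frac14\sqrt{\frac\kappa Q}.\]
The right inequality of~\eqref{eq:ZS}, for fair bits and $k=L-1$, gives $\cN\big(-\sqrt{2QD(r\|\frac12)}\big)\le\beta$. Since $\cN(-t)\ge e^{-(t+1)^2/2}/\sqrt{2\pi}$ for $t\ge0$, we obtain
\[\sqrt{QD(r\|\tfrac12)}\ge\sqrt\nu-\bigo(1).\]
The function $D(\frac12-y\|\frac12)/y^2$ increases with $y>0$, because its power series has nonnegative coefficients. Hence $\sqrt{D(r\|\frac12)}\le\sqrt\iota\,(\frac12-r)/\xi\le\sqrt\iota-\sqrt2\,(r-p)$. Combining these estimates,
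\[\sqrt{Q\iota}\ge\sqrt\nu-\bigo(1)+\tfrac{\sqrt2}4\sqrt\kappa\ge\sqrt\nu+\tfrac14\sqrt\kappa.\]
Squaring completes the proof of Theorem~\ref{th:half}.\qed

\section{Conclusions}

The volume bound is sufficient for vertex queries on every graph, and in the logarithmic regime it is the query complexity up to an additive constant. Outside this regime it can be beaten, and two questions remain open.

First, when $L$ is much larger than $\log n$, or $\log\delta^{-1}$ is much larger than $\log n$ with $p$ fixed, we determine the complexity up to a factor $1+o(1)$ but not up to an additive constant. Second, Theorem~\ref{th:half} does not give the constants in its last two terms. These affect the leading order when $p\to1/2$ and $\log\delta^{-1}$ is comparable to $\log\tilde n$. We do not know whether the path is still the hardest graph in that case.

\appendix
\section{The Expected Number of Queries}\label{sec:expected}

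If the length of the game may be random, then by~\cite{DLU25} an expected number of $\big(\log_2n+\bigo(\log\log n)+\bigo(\log\delta^{-1})\big)/I(p)$ queries suffices for every target. We remove the middle term. The coefficient of $\log_2\delta^{-1}$ that we obtain is the one in Burnashev's exponent~\cite{Bur76}, which also appears in the bounds for comparisons in~\cite{GX23}. The strategy combines the multiplicative weights of~\cite{DLU25} with a separate confirmation step, as in~\cite{YI79,GX23}. The new ingredient is the supermartingale in Lemma~\ref{lem:Z}.

\begin{theorem}\label{th:expected}
For every graph and all $0<p<1/2$ and $0<\delta<1$, there is a strategy that, for every target, errs with probability at most $\delta$ and asks in expectation at most
\[\frac{\log_2n+7}{I(p)}+\frac{\log_2\delta^{-1}}{(1-2p)\log_2\Gamma}\]
queries.
\end{theorem}

Start with $\mu(v)=1$ for all $v$ and with $i=1$. If no vertex has weight at least $2^in$, play a \emph{search round}: query a median of $\mu$, multiply the weights of compatible vertices by $2(1-p)$, and multiply the others by $2p$.

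If some vertex has weight at least $2^in$, \emph{check} it, leaving the weights unchanged. Query it repeatedly, and move a counter from $0$ by $+1$ for each yes-answer and by $-1$ for each no-answer. If the counter reaches $a=\lceil\log_\Gamma\delta^{-1}\rceil$, output the vertex. If it reaches $-b$, where $b=\lceil\log_\Gamma2\rceil$, reject the vertex, increase $i$ by one and continue.

\begin{lemma}\label{lem:Z}
Let $M=\mu(V)$ and $U=M-\mu(v^*)$. Then $Z=\min\{M,2U\}$ is a supermartingale.
\end{lemma}
\begin{proof}
It suffices to show that, in each search round, the quantity attaining the minimum does not increase in expectation. By Lemma~\ref{lem:median}, a vertex $h$ with $\mu(h)>M/2$ is the only median.

If there is no such $h$, then $Z=M$. Every reply is compatible with weight at most $M/2$, so $M$ does not increase.

If $h\ne v^*$, then again $Z=M$. A yes-answer turns $M$ into $M+y$, where $y=(1-2p)(2\mu(h)-M)\ge0$. A no-answer turns it into at most $M-y$. A yes-answer has probability at most $p<1/2$.

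If $h=v^*$, then $Z=2U$. With probability at least $1-p$ the reply is yes, and $U$ is multiplied by $2p$. Otherwise it is multiplied by at most $2(1-p)$. The expected factor is at most $4p(1-p)\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:expected}]
Initially $Z\le n$, and $\mu(v)\le Z$ for every $v\ne v^*$. By the maximal inequality for nonnegative supermartingales, the $i$-th check is applied to a wrong vertex with probability at most $2^{-i}$. So the expected number of checks of wrong vertices is at most $1$.

Let $c$ denote the counter. During a check of a wrong vertex, $\Gamma^c$ is a supermartingale and $c$ has drift at most $-(1-2p)$. Such a check therefore accepts with probability at most $\Gamma^{-a}\le\delta$, and its expected length is at most $b/(1-2p)$. This proves the error bound.

During a check of the target, $\Gamma^{-c}$ is a supermartingale, so the check rejects with probability at most $\Gamma^{-b}\le1/2$. Hence the target is rejected at most once in expectation, and the largest value $R$ of $i$ has $\E R\le3$. The sum of the counters of all checks of the target never exceeds $a$, and it has drift at least $1-2p$. By optional stopping, these checks take at most $a/(1-2p)$ queries in expectation altogether.

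In a search round, $\log_2\mu(v^*)$ grows by at least $I(p)$ in expectation and by at most $1$. It never exceeds $\log_2n+R+1$. By optional stopping again, the expected number of search rounds is at most $(\log_2n+4)/I(p)$. Finally,
\[\frac{a+b}{1-2p}\le\frac{\log_2\delta^{-1}+1}{(1-2p)\log_2\Gamma}+\frac2{1-2p},\]
and both $(1-2p)\log_2\Gamma$ and $1-2p$ are at least $I(p)$.
\end{proof}

\section{Summary of Results}

Table~\ref{tab} lists the results for vertex queries in general graphs. The last row is an upper bound only. All other rows come with a matching lower bound on the path.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.5}
\caption{Query complexity in general graphs. Here $Q_0$ is as in Corollary~\ref{cor:opt}, and $\tilde n=2+nI(p)$.}\label{tab}
\begin{tabular}{llll}
\toprule
\emph{Model} & \emph{Regime} & \emph{Result} & \\
\midrule
adversarial & $L=\bigo(\log n)$ & $Q_0-\bigo(1)$ & Cor.~\ref{cor:opt}\\
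 & all $n$, $L$ & $(1-o(1))\,Q_0$ & Cor.~\ref{cor:opt}\\
linearly bounded & fixed $r$ & $\frac{\log_2n-\frac12\log_2\log_2n}{I(r)}+\bigo(1)$ & Cor.~\ref{cor:explicit}\\
probabilistic & $p\le p_0$, $n^{-\bigo(1)}\le\delta\le\frac12$ & $Q_0-\bigo(1)$ & Cor.~\ref{cor:opt}\\
 & $p\le p_0$, $\delta\le\frac12$ & $(1-o(1))\,Q_0$ & Cor.~\ref{cor:opt}\\
 & $p\ge\frac14$, $\delta\le\delta_0$ & $\frac{\log_2\tilde n+\Theta(\sqrt{\log\tilde n\log\delta^{-1}}+\log\delta^{-1})}{I(p)}$ & Thm.~\ref{th:half}\\
expected length & all $n$, $p$, $\delta$ & $\le\frac{\log_2n+7}{I(p)}+\frac{\log_2\delta^{-1}}{(1-2p)\log_2\Gamma}$ & Thm.~\ref{th:expected}\\
\bottomrule
\end{tabular}
\end{table}

\end{document}
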